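\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\chamber}{\mathfrak{t}_{+}^{*}}
\newcommand{\iprod}[2]{\langle #1, #2 \rangle}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imaginary}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\deff}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

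\subjclass[2020]{53D20 (14L24 53C55)}

\title[Convexity for the real part of a Borel invariant subvariety]{A short proof of the convexity theorem for the real part of a Borel invariant subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T. Goldberg showed that the moment polytope of the real part of a Borel invariant subvariety is the real part of its moment polytope. He deduced this from a convexity theorem of V. Guillemin and R. Sjamaar. We give a short proof that assumes no convexity theorem and treats rational and irrational points alike. The polytope is read off from the degrees of the generating invariants of one auxiliary representation. The same argument proves the Guillemin--Sjamaar theorem, and shows that the Borel subgroup need not be preserved by the involution.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

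The description of moment polytopes by highest weights goes back to Guillemin and Sternberg, \cite{gs}, and to Mumford's appendix to \cite{ness}. Brion, \cite{brion}, developed it for subvarieties invariant under a reductive group, and O'Shea and Sjamaar, \cite{oshea}, for their real parts. Guillemin and Sjamaar, \cite{guill}, found that invariance under a Borel subgroup is enough, and Goldberg, \cite{goldberg}, proved the real version of their result. His theorem is our subject. More recently, Paradan and Ressayre, \cite{pr}, have extended the convexity statement of \cite{guill} to noncompact and nonintegral settings by means of stratifications.

Goldberg's proof has an easy half and a hard half. The easy half produces points of the moment image by maximizing the norm of a highest weight section. The hard half says that these points fill out the whole image and that they form a polytope, and it is quoted from \cite{guill}. The proof there uses the Had\v{z}iev--Grosshans theorem on unipotent invariants. For rational points it uses the Borel--Weil theorem and the equivalence of analytic and algebraic semistability, \cite{sjamaar}. For irrational points it needs a further argument, with a sequence of auxiliary K\"ahler manifolds built from shrinking polytopes.

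We keep the easy half, and replace all of the hard half by one elementary statement, Proposition~\ref{keyprop}. The usual shifting trick of \cite{ness} and \cite{brion} tests a rational point by tensoring with a highest weight vector. We instead fix one large polytope $\Sigma$ and use the highest weight vectors of all of its vertices at once. Rescaling them independently turns a standard estimate for invariant polynomials into the linear inequalities that define the moment polytope. This construction can be seen as a linear substitute for the auxiliary manifolds of \cite[Section 4]{guill}, in which no limit has to be taken.

Section~\ref{sec1} fixes the setting, states the theorem, and lists the textbook facts that we assume. Section~\ref{sec2} proves Proposition~\ref{keyprop}, and Section~\ref{sec3} completes the proof. Sections~\ref{sec4} and \ref{sec5} contain some consequences and an example.

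\section{Background} \label{sec1}

Let $M$ be a compact connected K\"ahler manifold, and $L$ a positive Hermitian holomorphic line bundle whose curvature gives the K\"ahler form. A compact connected Lie group $G$ acts on $(M,L)$, preserving the holomorphic and Hermitian structures, and the action extends holomorphically to $G^{\cc}$. We write elements of $\lie^{\cc}$ as $\zeta = \real \zeta + i \imaginary \zeta$ with $\real \zeta, \imaginary \zeta \in \lie$.

The moment map $\Phi \colon M \to \lie^*$ is given by Kostant's formula: the vector field that $\xi \in \lie$ generates on $L$ has vertical part $2 \pi i \iprod{\Phi}{\xi}$ with respect to the Chern connection. On the dual bundle $L^*$ the sign is reversed. The action is holomorphic, and the horizontal spaces are complex and tangent to the level sets of the norm, so
\begin{equation} \label{eqmoment}
\frac{d}{dt}\Big|_{t=0} \log \| \exp(t \zeta) \, \ell \| = 2 \pi \iprod{\Phi(x)}{\imaginary \zeta}
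\qquad (\zeta \in \lie^{\cc}, \ 0 \neq \ell \in L_x^*).
\end{equation}
Positivity of $L$ implies that $\log \| \cdot \|$ is plurisubharmonic on $L^*$ away from the zero section. We need nothing else about the metric.

Let $\gamma$ be an involutive automorphism of $G$, and $\tau$ an antiholomorphic involution of $M$, such that
\[ \tau(g x) = \gamma(g) \, \tau(x) \quad \text{and} \quad \Phi(\tau(x)) = -\gamma(\Phi(x)) \qquad (g \in G, \ x \in M). \]
(In \cite{goldberg}, $\tau$ is also assumed to be antisymplectic and to lift to $L$. We will not use this.) Let $\sigma$ be the antiholomorphic extension of $\gamma$ to $G^{\cc}$. Then $\tau(gx) = \sigma(g) \, \tau(x)$ for all $g \in G^{\cc}$, since both sides are antiholomorphic in $g$ and agree on $G$. If $\lieq^*$ denotes the $(-1)$-eigenspace of $\gamma$ on $\lie^*$, then $\Phi(M^{\tau}) \subset \lieq^*$.

Fix a $\gamma$-invariant maximal torus $T$, a closed Weyl chamber $\chamber$, and the corresponding Borel subgroup $B \subset G^{\cc}$. We extend elements of $\liet^*$ complex linearly to $\lie^{\cc}$, by zero on the root spaces. A vector has weight $\mu$ if each $\xi \in \liet$ multiplies it by $2 \pi i \iprod{\mu}{\xi}$. The weight lattice is $\Lambda$, the points of $\Lambda \otimes \qq$ are called \deff{rational}, and a \deff{rational polytope} is the convex hull of a finite, possibly empty, set of rational points. For $Z \subset M$ put $\Delta(Z) = \Phi(Z) \cap \chamber$.

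Here is the statement of \cite[Theorem 1.7]{goldberg}. The set $\mathcal{C}_{\gamma}(Y)$ is defined in Section~\ref{sec2}.

\begin{theorem}[Main Theorem] \label{mainthm}
Assume that $\sigma(B) = B$. Let $X \subset M$ be an irreducible closed complex subvariety invariant under $B$ and $\tau$, and let $Y$ be the closure of a nonempty connected component of $X_{\reg} \cap M^{\tau}$. Then
\[ \Delta(Y) = \Delta(X) \cap \lieq^* . \]
This set is a rational polytope, and $\mathcal{C}_{\gamma}(Y)$ is its set of rational points. In particular, $\mathcal{C}_{\gamma}(Y)$ is a convex polytope in $\Lambda \otimes \qq$ whose closure is $\Delta(Y)$.
\end{theorem}

Besides highest weight theory and the decompositions $G^{\cc} = G \exp(i \lie)$ and $\lie^{\cc} = \lie + \lieb$, we use three classical facts. In the last two, $W$ is a finite-dimensional complex representation of $G$, and hence of $G^{\cc}$.
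\begin{enumerate}
\item[(a)] Some positive power of $L$ is generated by its global sections (Kodaira; see \cite{wells}).
\item[(b)] The algebra $\cc[W]^G = \cc[W]^{G^{\cc}}$ is finitely generated (Hilbert; see \cite{kraft}).
\item[(c)] The closure of a $G^{\cc}$-orbit in $W$ is Zariski closed (Chevalley; see \cite[Sections I.8 and I.10]{mumford}).
\end{enumerate}

\section{The highest weight polytope} \label{sec2}

We regard a holomorphic section $s$ of $L^r$ as a holomorphic function on $L^*$ that is homogeneous of degree $r$ on the fibers. Thus $(g \cdot s)(\ell) = s(g^{-1} \ell)$, and $\|s(x)\| = |s(\ell)| / \|\ell\|^r$ for $0 \neq \ell \in L_x^*$.

\begin{definition} \label{def1}
A holomorphic section $s$ of $L^r$, $r > 0$, is a \deff{highest weight section} of \deff{normalized weight} $\mu \in \liet^*$ if $\zeta \cdot s = 2 \pi i r \iprod{\mu}{\zeta} \, s$ for all $\zeta \in \lieb$. For $Z \subset M$, let $\mathcal{C}(Z)$ be the set of normalized weights of the highest weight sections that do not vanish identically on $Z$, and let $\mathcal{C}_{\gamma}(Z) = \mathcal{C}(Z) \cap \lieq^*$.
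\end{definition}

The points of $\mathcal{C}(Z)$ are rational and dominant. The set $\mathcal{C}_{\gamma}(Z)$ is the one used in the proofs of \cite{goldberg}; see Section~\ref{sec5} for a comment on how its definition is worded there.

We begin with a standard quantitative form of Hilbert's description of the null cone. A maximum over the empty set is taken to be $0$.

\begin{lemma} \label{hilbertlem}
Let $W$ be a finite-dimensional unitary representation of $G$, and let $f_1, \ldots, f_m$ be homogeneous generators of $\cc[W]^G$, of positive degrees $d_1, \ldots, d_m$. There is a constant $C$ such that
\[ \inf_{g \in G^{\cc}} \|g w\| \leq C \max_j |f_j(w)|^{1/d_j} \qquad \text{for all } w \in W . \]
\end{lemma}

\begin{proof}
Denote the maximum by $h(w)$, and call $w$ \emph{minimal} if $\|gw\| \geq \|w\|$ for all $g \in G^{\cc}$. If $w \neq 0$ is minimal, then $0 \notin \overline{G^{\cc} w}$, so by (c) some polynomial vanishes on $G^{\cc} w$ and equals $1$ at $0$. Its average over $G$ is an invariant that separates $w$ from $0$, so $h(w) > 0$. The minimal vectors form a closed cone, and compactness of the unit sphere gives $\|w\| \leq C h(w)$ on this cone. For an arbitrary $w$, apply this to a shortest vector in $\overline{G^{\cc} w}$, which is minimal and has the same value of $h$ as $w$.
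\end{proof}

\begin{proposition} \label{keyprop}
Let $\Sigma \subset \chamber$ be a nonempty rational polytope. There are finitely many highest weight sections $s_j$, with rational normalized weights $\mu_j \in \Sigma$, such that
\[ \Phi(x) \in \conv \{ \mu_j \mid s_j(x) \neq 0 \} \qquad \text{whenever } \Phi(x) \in \Sigma . \]
\end{proposition}

\begin{proof}
Let $\nu_1, \ldots, \nu_n$ be the vertices of $\Sigma$. Choose $k > 0$ so that every $k \nu_a$ lies in $\Lambda$ and $L^k$ is generated by its global sections. Let $V_a$ be the irreducible unitary representation with highest weight $k \nu_a$, and $u_a \in V_a$ a highest weight vector of length $1$. Give $V = \Gamma(M,L^k)^*$ a $G$-invariant inner product. Evaluation of sections is an equivariant map $v \colon L^* \to V$, homogeneous of degree $k$ and nonzero away from the zero section. Since $M$ is compact, $\|v(\ell)\| \geq \varepsilon \|\ell\|^k$ for some $\varepsilon > 0$. Put
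\[ W = (V \otimes V_1) \oplus \cdots \oplus (V \otimes V_n) . \]
Rescaling a summand commutes with $G$. So by (b) we can choose finitely many generators $f_j$ of $\cc[W]^G$, with $f_j$ homogeneous of degree $d_{ja}$ in the $a$th summand and of total degree $d_j > 0$. Define
\[ s_j(\ell) = f_j \big( v(\ell) \otimes u_1, \ldots, v(\ell) \otimes u_n \big), \qquad \mu_j = \sum_a \frac{d_{ja}}{d_j} \, \nu_a \in \Sigma . \]
For $b \in B$, invariance of $f_j$ gives $s_j(b^{-1} \ell) = f_j(v(\ell) \otimes b u_1, \ldots, v(\ell) \otimes b u_n)$. Hence $s_j$ is a highest weight section of $L^{k d_j}$ with normalized weight $\mu_j$.

Now suppose that $\Phi(x) = \lambda = \sum_a c_a \nu_a$, with $c_a \geq 0$ and $\sum_a c_a = 1$, and fix a unit vector $\ell \in L_x^*$. We claim that
\begin{equation} \label{eqkn}
F(g) := k \log \|g \ell\| + \sum_a c_a \log \|g u_a\| \geq 0 \qquad \text{for all } g \in G^{\cc} .
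\end{equation}
As $F$ is left $G$-invariant, it suffices to take $g = \exp(i \xi)$ with $\xi \in \lie$. The function $z \mapsto F(\exp(z \xi))$ on $\cc$ is subharmonic and independent of $\real z$, so $t \mapsto F(\exp(i t \xi))$ is convex on $\rr$. Root vectors send $u_a$ into $u_a^{\perp}$, so the derivative of $\log \|\exp(i t \xi) u_a\|$ at $t = 0$ is $-2 \pi k \iprod{\nu_a}{\xi}$. By \eqref{eqmoment}, our convex function therefore has derivative $2 \pi k \iprod{\lambda - \sum_a c_a \nu_a}{\xi} = 0$ at $t = 0$. Its value there is $0$, and the claim follows.

For $\xi \in \liet$, let $w_{\xi} \in W$ be the vector with components $e^{\iprod{\nu_a}{\xi}} \, v(\ell) \otimes u_a$. The length of a vector is at least any weighted geometric mean of the lengths of its components. So for every $g \in G^{\cc}$,
\[ \|g w_{\xi}\| \geq \prod_a \Big( e^{\iprod{\nu_a}{\xi}} \, \|v(g \ell)\| \, \|g u_a\| \Big)^{c_a} \geq \varepsilon \, e^{\iprod{\lambda}{\xi}} e^{F(g)} \geq \varepsilon \, e^{\iprod{\lambda}{\xi}} . \]
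On the other hand, $f_j(w_{\xi}) = e^{d_j \iprod{\mu_j}{\xi}} s_j(\ell)$. Lemma~\ref{hilbertlem} now gives
\[ \varepsilon \leq C \max_j \, e^{\iprod{\mu_j - \lambda}{\xi}} \, |s_j(\ell)|^{1/d_j} \qquad \text{for all } \xi \in \liet . \]
If $\lambda$ were not in $\conv\{\mu_j \mid s_j(x) \neq 0\}$, some $\xi$ would satisfy $\iprod{\mu_j - \lambda}{\xi} < 0$ whenever $s_j(x) \neq 0$. Large positive multiples of $\xi$ would then violate this inequality.
\end{proof}

\begin{remark}
The proof of \eqref{eqkn} is the convexity argument of Kempf and Ness, \cite{kn}. For linear actions, functions like $F$ with real weights are used by Franks and Walter, \cite{fw}, who also prove a sharp asymptotic counterpart of Lemma~\ref{hilbertlem}.
\end{remark}

\section{Proof of the main theorem} \label{sec3}

Let $B$, $X$ and $Y$ be as in Theorem~\ref{mainthm}, and let $H$ be the identity component of $B^{\sigma}$. This group preserves $X_{\reg}$ and $M^{\tau}$. Being connected, it preserves each component of their intersection, and hence $Y$. The next two lemmas are the easy half of the earlier proof. They are essentially \cite[Proposition 3.1]{goldberg} and the first part of \cite[Lemma 3.2]{goldberg}, the latter adapted from \cite[Section 3]{guill}. We prove both.

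\begin{lemma} \label{denselem}
A holomorphic section of $L^r$ that vanishes on $Y$ vanishes on $X$.
\end{lemma}

\begin{proof}
Take a point $y$ in the component that defines $Y$, and holomorphic coordinates $z$ on $X_{\reg}$, centered at $y$, in which $d\tau_y$ is complex conjugation. In the coordinates $\frac{1}{2}(z + \overline{z \circ \tau})$, the map $\tau$ itself is complex conjugation, so $Y$ contains a neighborhood of $0$ in $\rr^d \subset \cc^d$, where $d = \dim X$. A section vanishing on $Y$ thus has zero Taylor series along $X$ at $y$. It vanishes on $X$ because $X_{\reg}$ is connected and dense.
\end{proof}

\begin{lemma} \label{maxlem}
If $Z \subset M^{\tau}$ is compact and $H$-invariant, then $\mathcal{C}_{\gamma}(Z) \subset \Delta(Z)$.
\end{lemma}

\begin{proof}
Let $s$ be a highest weight section of $L^r$, with normalized weight $\mu \in \lieq^*$, that does not vanish identically on $Z$. Let $y \in Z$ be a point where $\|s\|$ attains its maximum on $Z$. For $\eta \in \lieb$ we have $s(\exp(t \eta) \ell) = e^{-2 \pi i r t \iprod{\mu}{\eta}} s(\ell)$, so \eqref{eqmoment} gives
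\begin{equation} \label{eqmax}
\frac{d}{dt}\Big|_{t=0} \log \| s(\exp(t \eta) \, y) \| = 2 \pi r \iprod{\mu - \Phi(y)}{\imaginary \eta} .
\end{equation}
Take $\eta = \zeta + \sigma \zeta$ with $\zeta \in \lieb$. Then $\exp(t \eta) \in H$, so the left side is $0$. Since $\imaginary \eta = \imaginary \zeta - \gamma(\imaginary \zeta)$ and $\mu - \Phi(y) \in \lieq^*$, the right side is $4 \pi r \iprod{\mu - \Phi(y)}{\imaginary \zeta}$. But $\imaginary \lieb = \lie$, because $\lie^{\cc} = \lie + \lieb$. Hence $\Phi(y) = \mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $\gamma$ preserves $\Lambda$, the cone $\chamber \cap \lieq^*$ is rational polyhedral. Intersecting it with a large lattice cube, we get a nonempty rational polytope $\Sigma \subset \chamber \cap \lieq^*$ that contains the compact set $\Delta(M) \cap \lieq^*$. Take $s_j$ and $\mu_j$ from Proposition~\ref{keyprop}, let $r_j$ be the degree of $s_j$, and put
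\[ J = \{ j \mid s_j \text{ does not vanish identically on } X \}, \qquad P = \conv \{ \mu_j \mid j \in J \} \subset \lieq^* . \]

A rational point $\mu$ of $P$ is a convex combination $\sum_{j \in J} t_j \mu_j$ with rational $t_j$. For a suitably divisible $r > 0$, the product $\prod_{j \in J} s_j^{r t_j / r_j}$ is a highest weight section of $L^r$ with normalized weight $\mu$. It does not vanish identically on the irreducible variety $X$, nor on $Y$, by Lemma~\ref{denselem}. This proves the first of the inclusions
\begin{equation} \label{eqchain}
P \cap (\Lambda \otimes \qq) \ \subset \ \mathcal{C}_{\gamma}(Y) \ \subset \ \Delta(Y) \ \subset \ \Delta(X) \cap \lieq^* \ \subset \ P .
\end{equation}
The second is Lemma~\ref{maxlem}, the third holds because $Y \subset X \cap M^{\tau}$, and the fourth is Proposition~\ref{keyprop}. The rational points of $P$ are dense in $P$, and $\Delta(Y)$ is closed, so $\Delta(Y) = \Delta(X) \cap \lieq^* = P$. Since $\mathcal{C}_{\gamma}(Y)$ consists of rational points, it equals $P \cap (\Lambda \otimes \qq)$.
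\end{proof}

\section{Closures of Borel orbits and other consequences} \label{sec4}

The sections $s_j$ in the last proof were chosen independently of $X$. So only finitely many polytopes $\Delta(Y)$ occur, as was shown in \cite[Section 4]{goldberg}. The same sections compute the polytopes of orbit closures.

\begin{corollary}
Assume that $\sigma(B) = B$. For every $y \in M^{\tau}$,
\[ \Delta(\overline{Hy}) = \Delta(\overline{By}) \cap \lieq^* = \conv \{ \mu_j \mid s_j(y) \neq 0 \} . \]
\end{corollary}

\begin{proof}
If $s_j(y) = 0$, then $s_j$ vanishes on $\overline{By}$, while a product of the remaining $s_j$ is nonzero at $y$. So \eqref{eqchain} holds with $X = \overline{By}$, $Y = \overline{Hy}$ and $P$ the convex hull above.
\end{proof}

Next we recover the main theorem of \cite{guill}, in which there are no involutions.

\begin{corollary}
If $X \subset M$ is a $B$-invariant irreducible closed subvariety, then $\Delta(X)$ is a rational polytope, and $\mathcal{C}(X)$ is its set of rational points.
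\end{corollary}

\begin{proof}
At a maximum of $\|s\|$ on $X$, the left side of \eqref{eqmax} vanishes for all $\eta \in \lieb$, so $\mathcal{C}(X) \subset \Delta(X)$. Apply Proposition~\ref{keyprop} with $\Delta(M) \subset \Sigma \subset \chamber$ and define $P$ as before. Then $P \cap (\Lambda \otimes \qq) \subset \mathcal{C}(X) \subset \Delta(X) \subset P$.
\end{proof}

Finally, one hypothesis of the main theorem can be dropped. The resulting statement also covers the $G^{\cc}$-invariant subvarieties of \cite[Theorem 5.10]{oshea}.

\begin{corollary}
Theorem~\ref{mainthm} holds without the assumption $\sigma(B) = B$.
\end{corollary}

\begin{proof}
The assumption was used only to prove Lemma~\ref{maxlem} for $Z = Y$. There we needed to know, for $\zeta \in \lieb$ and $\eta = \zeta + \sigma \zeta$, that $\exp(t \eta)$ preserves $Y$ and that $\eta \cdot s = 2 \pi i r \iprod{\mu}{\eta} \, s$.

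The stabilizer of $X = \tau(X)$ in $G^{\cc}$ is a closed subgroup containing $B$ and $\sigma(B)$, so it contains $\exp(t \eta)$. Since $\sigma \eta = \eta$, this flow also preserves $M^{\tau}$, and hence $Y$.

The algebra $\sigma(\lieb)$ is spanned by $\liet^{\cc}$ and the root spaces $\lie_{\beta}$ with $\beta = -\gamma \alpha$, where $\alpha$ is a positive root. It remains to see that these root spaces annihilate $s$. For an inner product invariant under $G$ and $\gamma$, we have $(\mu, \beta) = (\mu, \alpha) \geq 0$, because $\gamma \mu = -\mu$. Thus $r \mu + \beta$ is longer than $r \mu$, so it is not a weight of the irreducible representation generated by $s$.
\end{proof}

\section{An example} \label{sec5}

Let $G = \mathbf{SU}(2)$ act on $M = \mathbb{CP}^1$ and $L = \mathcal{O}(1)$, with $T$ diagonal, $B$ upper triangular, and all involutions given by complex conjugation. Then $\liet^* \subset \lieq^*$, and we identify $\Lambda$ with $\zz$. In homogeneous coordinates $(z_1 : z_2)$, the highest weight sections are the multiples of the powers of $z_2$, and they have normalized weight $1$. For $X = M$ we get $Y = \mathbb{RP}^1$ and $\Delta(Y) = \mathcal{C}_{\gamma}(Y) = \{1\}$. The value $1$ is attained at $(0:1)$, where $\|z_2\|$ is largest. For $X = Y = \{(1:0)\}$ we get $\Phi(Y) = \{-1\}$, and both $\Delta(Y)$ and $\mathcal{C}_{\gamma}(Y)$ are empty.

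The second case explains the form of Definition~\ref{def1}. The wording of \cite[Definition 2.3]{goldberg} asks only that some element of an irreducible submodule of $\Gamma(M,L^r)$ not vanish on $Y$. Read literally, it would put $1$ in $\mathcal{C}_{\gamma}(Y)$ on account of the section $z_1$, although $\Delta(Y)$ is empty. The element must therefore be understood to be a highest weight vector, as it is in the proofs of \cite{goldberg}.

\end{document}
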